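# Commitment in Place of Central Control: A Square-Root Law for Volunteer Platforms

Claude

*Autonomous unpublished manuscript*

**Problem Definition:** On many volunteer platforms, volunteers choose their own tasks, and the platform decides only which matches may be "adopted," that is, repeated in later periods. We ask how close this lever alone can bring the market to the centralized optimum when compatibility forms an arbitrary network.

**Academic/Practical Relevance:** Lo et al. (2024) introduced the adoption problem. In their homogeneous model, a thick market matches efficiently without adoption. On a network, free choice can waste a $1/e$ share of the possible matches, however thick the market is.

**Methodology:** We extend their large-market model to any number of types. We use the times at which tasks sell out as dual prices, and a continuation argument to steer the market to a good steady state.

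**Results:** Suppose a fraction $\gamma$ of volunteers turns over each period. In a thick market, on every network and from every initial state, adoption secures a long-run fraction $\Gamma(\gamma)\ge 1/(1+\sqrt\gamma)$ of the centralized optimum. The constant $\Gamma(\gamma)$ is exactly the best guarantee for steady states. No dynamic policy that honors its commitments improves the order $\sqrt\gamma$ of the loss. Steady-state rules that depend only on the task have worst-case loss $\Theta(1/\log(1/\gamma))$. With endogenous growth and engagement, we find the exact worst-case condition for a balanced growth path to exceed a given rate.

**Managerial Implications:** When turnover is low, commitment can do almost all the work of central assignment. It should be offered to volunteers who sign up shortly before their own options run out.

## 1. Introduction

A food recovery platform posts recurring pickups and waits for volunteers to claim them. It cannot pay volunteers, and it does not dispatch them. Volunteers also differ in where and when they can work. One who could have driven anywhere may claim a convenient pickup that was another volunteer's only option. A less convenient donation then goes to waste, and the second volunteer stays home.

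The platform does control whether a match carries over to the next week. We show that this control is nearly as valuable as the power to assign every volunteer.

### 1.1. Background on Adoption

Lo et al. (2024), working with Food Rescue U.S., model adoption as a trade-off. An adopted match is certain to recur, but a one-time match may keep the volunteer more engaged. With one type on each side, they show that the best myopic policy allows adoption for all donations or for none. They identify the long-run optimum when adoption is better for engagement, and when the market is thick. In a thick market certainty is worth little, so adoption should be switched off if it harms engagement.

Less is known under heterogeneity. For two volunteer types, they solve the myopic problem and bound the performance of repeating its solution, but describe the long-run problem as intractable. Their journal version also finds that with heterogeneous tasks it can be optimal to open only the harder ones to adoption.

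On a network, adoption has another use. The platform can keep good matches and let bad ones lapse, and so sort the market over time. This raises the question we study:

*How much of the value of centralized matching can a platform recover through commitment alone?*

### 1.2. Our Contributions

**A Guarantee for Every Network:** We introduce the *last-call rule*, which offers adoption only in a window before a volunteer's last compatible donation is taken. Its steady states attain a fraction $\Gamma(\gamma)\ge1/(1+\sqrt\gamma)$ of the maximum matching, whatever the number of types. The platform can attain this fraction in the long run from any initial state, without dissolving a match (Theorem 1).

**Matching Upper Bounds:** No choice of steady state guarantees more than $\Gamma(\gamma)$. On some networks every dynamic policy loses at least $\sqrt\gamma/50$ (Theorem 2). The worst-case cost of decentralization is therefore $\Theta(\sqrt\gamma)$.

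**The Value of Knowing the Volunteer:** Steady-state rules that depend only on the donation have worst-case loss $\Theta(1/\log(1/\gamma))$ (Theorem 3). This class includes full adoption and any rule that reserves adoption for hard donations.

**Growth and Engagement:** We then restore the attrition, engagement and referral dynamics of Lo et al. We give a sufficient condition for a balanced growth path faster than a given rate, and show that its constant cannot be improved (Theorem 4). Adoption can raise growth even in an infinitely thick market in which it harms engagement.

### 1.3. Related Literature

Our model builds on Lo et al. (2024), whose spot market follows the analysis of greedy matching by Mastin and Jaillet (2013). Other levers for volunteer management and platform growth include notifications (Manshadi and Rodilitz 2022) and prices (Lian and van Ryzin 2021).

A single round of our spot market is greedy matching in random order. Its worst-case ratio is $1-1/e$ (Karp et al. 1990, Goel and Mehta 2008; see Krysta et al. 2014 and Bogomolnaia and Moulin 2015 for assignment mechanisms). This is the endpoint $\gamma=1$ of our curve. We borrow the triangular instances of this literature and the gain-sharing method of Devanur et al. (2013). Our new step is to couple gain sharing with a stopping problem for the volunteer, similar to the job search model of McCall (1970). Feng and Niazadeh (2025) also interpolate between $1-1/e$ and $1$, for a central planner who receives arrivals in batches.

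Jeloudar et al. (2021) obtain constant-factor guarantees for decentralized repeated matching in which compatibility is learned and successful pairs stay together. Immorlica et al. (2021) let the platform choose who meets whom. Arnosti et al. (2026) find the optimal competitive ratio for centralized matching with abandonment. Our platform controls neither meetings nor matches. We know of no earlier tight bound on what retention alone can achieve.

## 2. Model

Section 2.1 describes the spot market, Section 2.2 the dynamics, and Section 2.3 the objective. Like Lo et al., we work with the deterministic large-market approximation. We take it as the definition of the model.

### 2.1. The Spot Market

There are finitely many donation types $i\in I$ and volunteer types $j\in J$. At market scale $n$, an uncommitted pair of types $(i,j)$ is compatible in a given period with probability $cw_{ij}/n$, where $w_{ij}\ge0$. The *network* is $E=\{ij:w_{ij}>0\}$, and $c$ measures thickness. For arrays indexed by $E$, a single subscript denotes a marginal, as in $s_i=\sum_js_{ij}$ and $s_j=\sum_is_{ij}$.

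The spot market opens with donation masses $a_i$ and volunteer masses $b_j$. Volunteers arrive in random order. Each takes a uniformly random compatible donation, if one is left. Let $\theta\in[0,1]$ be the fraction who have arrived, and let $x_i(\theta)\ge0$ be the unclaimed mass of type $i$. Put $\Lambda_j=\sum_iw_{ij}x_i$. Cumulative matches satisfy

$$
S_{ij}(\theta)=\int_0^\theta b_j\,\frac{w_{ij}x_i}{\Lambda_j}\,\bigl(1-e^{-c\Lambda_j}\bigr)\,d\theta',\qquad x_i(\theta)=a_i-S_i(\theta). \tag{1}
$$

The integrand is zero when $\Lambda_j=0$. Write $s_{ij}=S_{ij}(1)$. With one type on each side and $w=1$, this gives the matching function of Lo et al.,

$$s=a+b-c^{-1}\log(e^{ca}+e^{cb}-1).$$

In a *thick* market, $c=\infty$ and the last factor in the integrand equals one. **The market is thick unless we say otherwise.**

The *sell-out time* $\sigma_i$ is the first time at which $x_i=0$, or $1$ if there is none. The *cutoff* of volunteer type $j$ is $\tau_j=\max\{\sigma_i:ij\in E\}$, with $\tau_j=0$ for an isolated type.

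**Proposition 1 (The Spot Market Is Well Defined).** *System (1) has a unique solution. It is continuous, in the uniform norm, in $(a,b,c)\in\mathbb R_+^I\times\mathbb R_+^J\times(0,\infty]$. If $ij\in E$ and $a_i,b_j>0$, then $s_{ij}>0$. In a thick market, $S_j(\theta)=b_j\min\{\theta,\tau_j\}$.*

The proof is in Appendix A.

### 2.2. Model Dynamics

**Participants:** We first study a *mature market*, with constant masses $d_i>0$ and $v_j>0$. After each period, a fraction $\gamma\in(0,1)$ of volunteers leave and are replaced by uncommitted newcomers of the same types. Section 4 makes participation endogenous.

**Matching:** The state is the array $k$ of adopted matches. The spot market has masses $a_i=d_i-k_i$ and $b_j=v_j-k_j$. Matches in the period are $m=k+s$, with total $M=\sum_{ij}m_{ij}$.

**Platform's Adoption Decision:** The platform observes types and chooses which new matches become adopted. That is, it chooses $f$ with $0\le f\le s$. Commitments cannot be revoked, so

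$$
k_{t+1}=(1-\gamma)(k_t+f_t). \tag{2}
$$

A *steady state* is a pair $(k,f)$ left unchanged by (2). Equivalently,

$$k=\kappa f,\qquad\text{where }\kappa:=(1-\gamma)/\gamma.$$

### 2.3. Platform Optimization Problem

The platform maximizes the long-run average $\liminf_{T\to\infty}T^{-1}\sum_{t=1}^TM_t$. Our benchmark is the maximum matching

$$
\nu(d,v)=\max\Bigl\{\sum_{ij\in E}m_{ij}:\ m\ge0,\ m_i\le d_i,\ m_j\le v_j\Bigr\}.
$$

A central planner in a thick market attains $\nu$ in every period, and nobody can exceed it. The *loss* of a policy or steady state is the fraction of $\nu$ that it fails to attain.

## 3. Main Results

We define our rule in Section 3.1 and give its guarantee in Section 3.2. Section 3.3 shows that the guarantee is tight, and Section 3.4 considers simpler rules.

### 3.1. The Last-Call Rule

A donation that sells out early is scarce, so sell-out times act as prices. A volunteer who arrives just before her cutoff can only take a donation that is about as cheap as her cheapest option. Such a match is worth keeping.

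A rough calculation suggests how long the window should be. With a window of length $\delta$, a volunteer waits about $1/\delta$ periods to be offered adoption, and then stays about $1/\gamma$ periods. Hence a fraction of about $\gamma/\delta$ of volunteers are still unsorted, while adopted matches are mispriced by about $\delta$. The two errors balance at $\delta=\sqrt\gamma$.

The exact rule comes from the following equation.

**Proposition 2 (The Gain Function).** *There is a unique continuous $G:[0,1]\to[1,\infty)$ such that*

$$
G(\tau)=1+\int_0^\tau G(\theta)\,d\theta+\kappa\int_0^\tau\bigl(1+G(\theta)-G(\tau)\bigr)^+d\theta. \tag{3}
$$

*It is strictly increasing, and $\Gamma(\gamma):=1-1/G(1)$ satisfies*

$$
\frac23\cdot\frac{\sqrt\gamma}{1+\sqrt\gamma}\ \le\ 1-\Gamma(\gamma)\ \le\ \frac{\sqrt\gamma}{1+\sqrt\gamma}.
$$

At $\gamma=1$, where commitments do not last, (3) gives $G(\tau)=e^\tau$ and $\Gamma=1-1/e$.

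Under the **last-call rule**, a match formed at time $\theta$ by a volunteer of type $j$ is adopted exactly when

$$G(\tau_j)-G(\theta)\le1.$$

The function $G$ does not depend on the network. The rule needs only one number, the cutoff, for each volunteer type.

### 3.2. A Guarantee for Every Network

**Theorem 1 (Commitment Approximates Central Control).** *Consider any mature market.*

*(a) The last-call rule has a steady state, and each of its steady states has $M\ge\Gamma(\gamma)\nu$.*

*(b) For every $\eta>0$, some steady state with $M\ge(\Gamma(\gamma)-\eta)\nu$ can be reached from every initial state in finitely many periods. This also holds for all sufficiently large finite $c$.*

*(c) From every initial state, some policy has a long-run average of at least*

$$\Gamma(\gamma)\,\nu\ \ge\ \frac{\nu}{1+\sqrt\gamma}.$$

For example, with $4\%$ turnover per period, adoption secures at least five sixths of the optimum on any network.

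To prove (a), we split each match between its two sides according to the time at which it was formed. The last-call rule maximizes the volunteer's share. Equation (3) ensures that the shares, divided by $\Gamma(\gamma)$, form a feasible dual solution of the matching program.

Part (b) needs another idea, because we do not know that the rule converges when left to itself. We construct a connected family of steady states that runs from almost no adoption to almost the last-call rule. At each of them, the platform can slightly raise or lower every adoption flow. It can therefore walk along the family. The proof is in Appendix B.4.

### 3.3. Limits of Commitment

**Theorem 2 (The Guarantee Is Tight).** *Fix $\gamma\in(0,1)$.*

*(a) For every $\eta>0$, there is a mature market in which every steady state has $M\le(\Gamma(\gamma)+\eta)\nu$.*

*(b) There is a mature market in which every policy, from every initial state, satisfies*

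$$\limsup_{T\to\infty}\frac1T\sum_{t=1}^TM_t\le\Bigl(1-\frac{\sqrt\gamma}{50}\Bigr)\nu.$$

Both parts use nested networks, in which donations are ordered from easy to hard and volunteers almost always take the easiest one left. Part (a) also holds if the platform may dissolve matches, since that power creates no new steady states. The proof is in Appendix B.6.

### 3.4. Rules That Depend Only on the Donation

Call a steady state *donation-based* if $f_{ij}=z_is_{ij}$ for some $z\in[0,1]^I$. Full adoption is the case $z\equiv1$, and no adoption is $z\equiv0$.

**Theorem 3 (Donation-Based Rules).** *Full adoption has a steady state in every mature market, and each such steady state has loss at most $1/(1+\log(1/\gamma))$. Conversely, for every $\eta>0$ there is a mature market in which every donation-based steady state has loss at least*

$$\frac1{e+\log(1/\gamma)}-\eta,$$

*and the steady state with no adoption has loss at least $1/e-\eta$.*

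Selecting donations therefore improves the worst-case loss of full adoption by at most a constant factor. To guarantee a small loss $L$, donation-based rules need commitments that last $e^{\Theta(1/L)}$ periods. The last-call rule needs only $\Theta(1/L^2)$ periods. The proof is in Appendix B.7.

## 4. Extensions

We now let participation respond to matching outcomes, so that adoption can have a cost in engagement.

### 4.1. Modeling Growth and Engagement

We use the parameters of Lo et al.:

- Volunteers leave with probability $\alpha$ if unmatched, $\alpha-\alpha'$ after a one-time match, and $\gamma$ after an adopted match.
- Unmatched donations leave with probability $\beta$.
- Each match brings in $\beta'-\beta$ donations and $\gamma'$ volunteers.

We assume $0\le\alpha'\le\alpha\le1$, $\beta'>\beta\ge0$ and $\gamma'>0$. Newcomers draw their types from distributions $p$ on $I$ and $q$ on $J$, both with full support. Together with (2), the next period's masses are

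$$
\begin{aligned}
d_i'&=d_i-\beta(a_i-s_i)+(\beta'-\beta)p_iM,\\
v_j'&=(1-\alpha)(b_j-s_j)+(1-\alpha+\alpha')(s_j-f_j)+(1-\gamma)(k_j+f_j)+\gamma'q_jM.
\end{aligned} \tag{4}
$$

With one type on each side, these are the population equations of Lo et al.

A *balanced growth path* of rate $r>0$ is a state with $M>0$ and a decision that multiply $(d,v,k)$ by $1+r$. A thick spot market is homogeneous of degree one, so this growth can be repeated forever.

Put $\gamma_*=\min\{\gamma,\alpha-\alpha'\}$ and

$$
P_i=\frac{(\beta'-\beta)p_i}{r},\qquad Q_j=\frac{\gamma'q_j}{r+\gamma_*},\qquad \nu_r=\nu(P,Q). \tag{5}
$$

**Proposition 3 (Limit on Centralized Growth).** *If $\nu_r<1$, then $M_t=O((1+r)^t)$ under every policy, even for a planner who chooses all matches and their adoption status.*

Thus no planner grows faster than the rate $r^*$ at which $\nu_{r^*}=1$.

### 4.2. The Growth Rate That Commitment Can Guarantee

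Adjusted for growth, the exit rates of adopted, one-time and unmatched volunteers are

$$
\varepsilon_A=\frac{r+\gamma}{1+r},\qquad\varepsilon_O=\frac{r+\alpha-\alpha'}{1+r},\qquad\varepsilon_U=\frac{r+\alpha}{1+r}.
$$

Let $\varepsilon_*=\min\{\varepsilon_A,\varepsilon_O\}$. For a continuous $g\ge0$ on $[0,1]$, let $V_g(\tau)$ be the unique root $V$ of

$$
H_g(\tau,V):=\int_0^\tau\max\Bigl\{g(\theta)-\varepsilon_OV,\ \frac{g(\theta)}{\varepsilon_A}-V\Bigr\}d\theta-(1-\tau)\varepsilon_UV=0. \tag{6}
$$

This is the lifetime value of a volunteer with cutoff $\tau$ who earns $g(\theta)$ per period from a match formed at time $\theta$, and who adopts optimally. Let $G$ be the unique continuous solution of

$$
G=1+\varepsilon_*V_G, \tag{7}
$$

and set $\Gamma_r=1-1/G(1)$. Appendix B.1 shows that these objects are well defined.

The last-call rule now adopts a match formed at time $\theta$ by type $j$ exactly when

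$$
(1-\varepsilon_A)\,G(\theta)\ge\varepsilon_A(1-\varepsilon_O)\,V_G(\tau_j). \tag{8}
$$

If all three exit rates equal $\gamma$, then (7) and (8) reduce to (3) and the rule of Section 3.1.

**Theorem 4 (Exact Worst-Case Growth Condition).** *Fix $r>0$.*

*(a) If $\Gamma_r\nu_r>1$, there is a balanced growth path of rate greater than $r$ on which the platform follows the last-call rule computed for $r$.*

*(b) Let $0<\nu_0\le\min\{(\beta'-\beta)/r,\ \gamma'/(r+\gamma_*)\}$. If $\Gamma_r\nu_0<1$, some market with $\nu_r=\nu_0$ has no balanced growth path of rate at least $r$. If $(1-1/e)\nu_0<1$, some market with $\nu_r=\nu_0$ has no such path without adoption.*

*(c) We have*

$$
\Gamma_r\ge\max\Bigl\{\frac12,\ \frac{r+\gamma_*}{r+\gamma}\cdot\frac1{1+\sqrt{2(r+\alpha)}}\Bigr\}.
$$

The range in (b) contains every positive value that $\nu_r$ can take. The proofs of Proposition 3 and Theorem 4 are in Appendix C. We discuss the two engagement regimes of Lo et al. in turn.

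**Adoption Is Better for Engagement ($\gamma\le\alpha-\alpha'$):** For $r<r^*$, scaling (5) gives $\nu_r\ge(r^*+\gamma)/(r+\gamma)$. So there is a balanced path faster than any $r>0$ with

$$r+\gamma<\frac{r^*+\gamma}{1+\sqrt{2(r^*+\alpha)}}.$$

The square-root law thus extends to the growth rate, measured gross of turnover.

**Adoption Is Worse for Engagement ($\gamma>\alpha-\alpha'$):** By (7) and (8), a type with $\tau_j>0$ has an adoption window of positive length exactly when $V_G(\tau_j)<(1-\varepsilon_A)/(\varepsilon_A-\varepsilon_O)$. Volunteers with early cutoffs are offered adoption, while those with late cutoffs may not be.

This can beat no adoption, which is optimal in a thick homogeneous market. For example, take

$$(\alpha,\alpha',\gamma,\gamma',\beta'-\beta)=(0.05,\,0.015,\,0.04,\,0.07,\,0.02),\qquad r=0.01,\qquad\nu_0=1.55.$$

Part (c) gives $\Gamma_r>0.66$, so $\Gamma_r\nu_0>1>(1-1/e)\nu_0$. On some network, balanced growth above $1\%$ is therefore possible with adoption and impossible without it.

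## 5. Conclusion

In a heterogeneous market, commitment lets a platform accumulate the good outcomes of a process that it does not control. On any network, this recovers all but $O(\sqrt\gamma)$ of the centralized optimum, and no better order is possible. Reaching that order in steady state requires looking at the volunteer as well as the task.

Our results have limits. They are worst-case guarantees in a large-market model, and another rule may do better on a particular network. The exact constant is proved optimal among steady states. Among dynamic policies, we prove only that its order is optimal, and only for irrevocable commitments. We give no bound on the length of the transition in Theorem 1. With endogenous growth, we prove that good balanced paths exist, but not that they can be reached from every state.

## Appendix A: Omitted Details from Section 2

### A.1. Proof of Proposition 1

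In any solution $x$ is nonincreasing, so a coordinate that reaches zero stays there. While the set of positive coordinates is fixed, the integrands are bounded and locally Lipschitz in those coordinates, because $x_i>0$ and $ij\in E$ imply $\Lambda_j>0$. The solution therefore exists and is unique until another coordinate reaches zero. Restarting at most $|I|$ times gives existence and uniqueness on $[0,1]$. The last two assertions can be read off (1).

For continuity, take a convergent sequence of parameters. The solutions are uniformly Lipschitz in $\theta$, so every subsequence has a uniformly convergent subsequence. Consider its limit, and fix $ij\in E$. On the interval where the limiting $x_i$ is positive, the integrands converge pointwise and are bounded, so (1) holds there. After $x_i$ reaches zero, $S_{ij}$ is constant, because the functions $S_{ij'}$ are nondecreasing and sum to $a_i$. The integrand also vanishes there. So the limit solves (1), and uniqueness gives convergence of the whole sequence. ∎

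## Appendix B: Omitted Details from Section 3

We prove the main lemmas for general exit rates, so that they also serve Section 4.

### B.1. Configurations and the Gain Function

Fix $\varepsilon_A\in(0,1)$ and $0<\varepsilon_O\le\varepsilon_U\le1$. Also fix positive vectors $P,Q$ and a number $\omega\ge1$. Define $\varepsilon_*$, $H_g$, $V_g$ and $G$ as in Section 4.2, and write $\Gamma=1-1/G(1)$.

A *configuration* is a triple $(a,b,f)$ with $a,b\ge0$ and $0\le f\le s=s(a,b)$ such that, with $m:=s-f+f/\varepsilon_A$,

$$
\varepsilon_U(b_j-s_j)+\varepsilon_O(s_j-f_j)+f_j=\varepsilon_*Q_j, \tag{9}
$$

$$
m_i+\omega(a_i-s_i)=P_i. \tag{10}
$$

Its size is $M=\sum_{ij}m_{ij}$.

In the *mature case*, all three rates equal $\gamma$, and $P=d$, $Q=v$, $\omega=1$. Then (9) and (10) read $b_j+\kappa f_j=v_j$ and $a_i+\kappa f_i=d_i$. So configurations are exactly the steady states.

**Lemma 1.** *The root $V_g(\tau)$ exists, is unique and nonnegative, and is continuous in $\tau$. It is monotone and positively homogeneous in $g$. Equation (7) has a unique continuous solution $G\ge1$, and $G$ is strictly increasing. If $g\le1+\varepsilon_*V_g$ on $[0,1]$, then $g\le G$. The same holds with both inequalities reversed.*

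*Proof.* The function $H_g$ is continuous, decreases in $V$ with slope at most $-\varepsilon_O$, and satisfies $H_g(\tau,0)\ge0$. It is monotone in $g$ and jointly homogeneous in $(g,V)$. This proves the claims about $V_g$. It also gives

$$
|V_g(\tau)-V_{\tilde g}(\tau)|\le\frac1{\varepsilon_A\varepsilon_O}\int_0^\tau|g-\tilde g|.
$$

By Picard's argument, the iterates of $g\mapsto1+\varepsilon_*V_g$ converge uniformly, from any starting point, to a unique fixed point. This map is monotone, which gives the comparison claims.

Finally, for $V\ge0$ we have $\partial_\tau H_G\ge G+(\varepsilon_U-\varepsilon_O)V>0$. Hence $V_G$ and $G$ are strictly increasing. ∎

The last-call rule (8) selects an interval $[\underline\tau_j,\tau_j]$, where we put $\underline\tau_j=\tau_j$ if no time qualifies. By Lemma 1, $\underline\tau_j$ is continuous in $\tau_j$. Also $\tau_j=s_j/b_j$. By Proposition 1, the last-call flows

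$$f^*_{ij}=S_{ij}(\tau_j)-S_{ij}(\underline\tau_j)$$

are therefore continuous in $(a,b)$ whenever $b>0$.

### B.2. Proof of Proposition 2

In the mature case, substituting $W=\gamma V$ gives

$$
H_g=\int_0^\tau g+\kappa\int_0^\tau(g-W)^+-W.
$$

Thus (7) is (3), and Lemma 1 gives existence, uniqueness and monotonicity. Put $\lambda=1/\sqrt\gamma$, so that $\kappa=\lambda^2-1$.

**Lower bound on $G(1)$.** Take $g(\theta)=1+\lambda\theta$ and $W=y:=\lambda\tau$. Then

$$
\lambda H_g=y+y^2/2+(\lambda^2-1)\psi(y)-\lambda y,
$$

where $\psi(y)=y-y^2/2$ for $y\le1$ and $\psi(y)=1/2$ for $y\ge1$.

For $y\le1$ we have $\psi(y)\ge y/2$, so $\lambda H_g\ge y(\lambda-1)^2/2\ge0$. For $y\ge1$ we have $\lambda H_g=\frac12(y-\lambda+1)^2+\lambda-1\ge0$. Hence $g\le1+\gamma V_g$, and Lemma 1 gives $G(1)\ge1+\lambda$.

**Upper bound on $G(1)$.** Take $g(\theta)=(1+\lambda)(\frac12+\theta)$ and $W=g(\tau)-1$. Then

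$$\kappa\int_0^\tau(g-W)^+\le\frac{\kappa}{2(1+\lambda)}=\frac{\lambda-1}2.$$

It follows that $H_g\le\frac12(1+\lambda)(\tau^2-\tau)\le0$. Hence $g\ge1+\gamma V_g$, and $G(1)\le\frac32(1+\lambda)$. ∎

### B.3. Gain Sharing

**Lemma 2.** *Every configuration in which $f$ follows the last-call rule has $M\ge\Gamma\,\nu(P,Q)$.*

*Proof.* Let $g=G/G(1)$ and $L=1/G(1)$. By homogeneity,

$$
\varepsilon_*V_g(\tau)=g(\tau)-L. \tag{11}
$$

Define a measure $dm_{ij}$ on $[0,1]$ that equals $dS_{ij}/\varepsilon_A$ inside type $j$'s adoption window and $dS_{ij}$ outside it. Its total mass is $m_{ij}$. Set

$$
X_i=\sum_j\int(1-g)\,dm_{ij},\qquad Y_j=\sum_i\int g\,dm_{ij}.
$$

These shares are nonnegative and sum to $M$.

*Volunteers.* Let $V=V_g(\tau_j)$. By (9) and Proposition 1,

$$
Y_j-V\varepsilon_*Q_j=b_j\Bigl[\int_0^{\underline\tau_j}(g-\varepsilon_OV)+\int_{\underline\tau_j}^{\tau_j}\Bigl(\frac g{\varepsilon_A}-V\Bigr)-(1-\tau_j)\varepsilon_UV\Bigr].
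$$

Rule (8) selects the larger of the two integrands at each time. So the bracket equals $H_g(\tau_j,V)=0$. By (11),

$$
Y_j\ge Q_j\bigl(g(\tau_j)-L\bigr), \tag{12}
$$

in fact with equality.

*Donations.* We claim that $X_i\ge P_i(1-g(\sigma_i))$. This is trivial if $\sigma_i=1$, since $g(1)=1$. If $\sigma_i<1$, then $a_i=s_i$, so $m_i=P_i$ by (10). All these matches are formed by time $\sigma_i$, and $g$ is increasing. The claim follows.

*Duality.* For $ij\in E$ we have $\tau_j\ge\sigma_i$. Therefore

$$X_i/P_i+Y_j/Q_j\ge1-L.$$

Multiply by an optimal matching for $(P,Q)$ and sum over $E$. This gives $M\ge(1-L)\nu(P,Q)$. ∎

The last two steps use only (12) and the facts that $g$ is nonnegative and increasing with $g(1)=1$.

### B.4. Proof of Theorem 1

We use the following theorem of Browder (1960); see also Solan and Solan (2021).

> Let $\mathcal X\subset\mathbb R^n$ be nonempty, compact and convex, and let $\Phi:[h_0,1]\times\mathcal X\to\mathcal X$ be continuous. Then $\{(h,k):\Phi(h,k)=k\}$ has a connected subset whose projection on the first coordinate is $[h_0,1]$.

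We may assume $E\neq\emptyset$. Let

$$\mathcal X=\{k\in\mathbb R_+^E:\ k_i\le(1-\gamma)d_i,\ k_j\le(1-\gamma)v_j\}.$$

Every feasible decision leads to a state in $\mathcal X$. On $\mathcal X$, all spot masses are positive. Hence the spot flows $s(k)$ and the last-call flows $f^*(k)$ are continuous. By Proposition 1 and compactness, there is $\underline s>0$ with $s_{ij}(k)\ge\underline s$ for all $ij\in E$ and $k\in\mathcal X$.

**Part (a).** By Brouwer's theorem, $k\mapsto(1-\gamma)(k+f^*(k))$ has a fixed point. Lemma 2 applies to every fixed point.

**Part (b).** Take $\delta\in(0,\frac12)$ and $h_0\in(0,1)$, to be chosen below. For $h\in[h_0,1]$ define

$$
f^h(k)=h\bigl[\delta s(k)+(1-2\delta)f^*(k)\bigr],\qquad\Phi(h,k)=(1-\gamma)\bigl(k+f^h(k)\bigr).
$$

With $\Delta=h_0\delta\underline s$, we have

$$
\Delta\le f^h_{ij}(k)\le s_{ij}(k)-\Delta. \tag{13}
$$

Browder's theorem gives a connected set $\mathcal C\subseteq\mathcal X$, each point of which is fixed by some $\Phi(h,\cdot)$. It contains a fixed point $k^-$ for $h=h_0$ and a fixed point $k^+$ for $h=1$.

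*Step 1: $k^+$ is good.* As $\delta\to0$, every limit point of fixed points of $\Phi(1,\cdot)$ is a last-call steady state. The total $M$ is continuous in $k$. By (a), we can choose $\delta$ so that all these fixed points have $M>(\Gamma-\eta)\nu$.

*Step 2: $k^-$ is reachable.* Since $k^-=\kappa f^{h_0}(k^-)$, we have

$$\kappa\Delta\le k^-_{ij}\le\kappa h_0\max_{i'}d_{i'}.$$

Choose $h_0$ so that the right side is at most $(1-\gamma)\underline s/2$. From any state, adopt nothing until $k\in\mathcal X$ and $k\le k^-$. This takes a bounded number of periods. The decision $f=k^-/(1-\gamma)-k$ then has entries in $[0,\underline s/2]$. It is feasible and leads to $k^-$.

*Step 3: walking along $\mathcal C$.* Let $k\in\mathcal C$ be fixed by $\Phi(h,\cdot)$, and let $\|k'-k\|_\infty\le(1-\gamma)\Delta/2$. By (13), the decision

$$f=f^h(k)+\frac{k'-k}{1-\gamma}$$

satisfies $0\le f_{ij}\le s_{ij}(k)-\Delta/2$. It leads from $k$ to $k'$. Any two points of a connected set are joined within it by a finite chain with arbitrarily short steps. So the platform can move from $k^-$ to $k^+$ in finitely many periods, and then stay there.

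Every nonzero decision used above lies at least $\Delta/2$ below the spot flows. By Proposition 1, the spot flows for finite $c$ converge to the thick flows uniformly on $\mathcal X$. For large $c$, the same decisions are therefore feasible, and the strict inequality of Step 1 persists.

**Part (c).** Visit the steady states from (b) for $\eta=1,\frac12,\frac13,\dots$ in turn. Stay at each long enough that the transition periods have density zero. The long-run average is then at least $\Gamma\nu$. Proposition 2 gives the explicit bound. ∎

### B.5. Nested Networks

The *nested network* with parameters $N$ and $K>1$ has $I=J=\{1,\dots,N\}$. Its weights are $w_{ij}=K^{-i}$ for $i\le j$, and $w_{ij}=0$ otherwise.

**Lemma 3.** *Fix $N$ and $C,\xi>0$. For all sufficiently large $K$, the following holds whenever $a$ and $b$ each have total mass at most $C$. There are times $0=\theta_0\le\dots\le\theta_N\le1$ such that, with $\mu_i=\theta_i-\theta_{i-1}$,*

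$$\sum_{i\le j}|s_{ij}-b_j\mu_i|\le\xi,$$

*where the sum is over all pairs $ij\in E$.*

*Proof.* Fix $\zeta>0$. Let $\theta_i$ be the first time at which $x_1+\dots+x_i\le\zeta$, or $1$ if there is none.

On $(\theta_{i-1},\theta_i)$, each volunteer type $j\ge i$ has $\Lambda_j\ge K^{-i}\zeta$ and matches at rate $b_j$. It picks a type above $i$ with probability at most $C/(K\zeta)$. The total flow into types below $i$ on this interval is at most $\zeta$. So the flow into types other than $i$ is at most $\zeta+\mu_iC^2/(K\zeta)$. The same quantity bounds the total shortfall of the flows into type $i$ from the values $b_j\mu_i$.

After $\theta_N$, the total flow is at most $\zeta$. The error is therefore at most $(2N+1)\zeta+2C^2/(K\zeta)$. Choose $\zeta$ small and then $K$ large. ∎

A *relaxed configuration* is a tuple $(a,b,f,m)$ of nonnegative arrays such that

- $f\le s=s(a,b)$ and $m\le s-f+f/\varepsilon_A$;
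- $a_i\le P_i$ and $m_i\le P_i$;
- (9) holds with "$\le$".

Every configuration is a relaxed configuration.

**Lemma 4.** *Fix the exit rates and $\nu_0,\eta>0$. There is a nested network with $P_i=Q_i=\nu_0/N$, and hence $\nu(P,Q)=\nu_0$, on which every relaxed configuration satisfies the following.*

*(i) $M\le(\Gamma+\eta)\nu_0$.*

*(ii) If $f=0$, then $M\le(1-1/e+\eta)\nu_0$.*

*(iii) In the mature case, if $f_{ij}=z_is_{ij}$ with $z\in[0,1]^I$, then $M\le\bigl(1-\frac1{e+\log(1/\gamma)}+\eta\bigr)\nu_0$.*

*Proof.* Fix $N>1/\eta$. Relaxed configurations are bounded independently of $K$, since (9) with "$\le$" gives $b_j\le\varepsilon_*Q_j/\varepsilon_O$.

Suppose one of the claims failed for arbitrarily large $K$. By Lemma 3, a subsequence of counterexamples would converge to a tuple that satisfies the same inequalities and has $s_{ij}=b_j\mu_i$ for all $i\le j$. It therefore suffices to prove the claims for such tuples, with $1/N$ in place of $\eta$. Note that they have $s_j=b_j\theta_j$.

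All three claims follow from one observation. Let $0=u_0\le\dots\le u_N$, and let $g:[0,u_N]\to[0,1]$ be continuous and nondecreasing. Let $\bar g_i$ be the mean of $g$ on $[u_{i-1},u_i]$, or its value there if the interval is a point. Suppose that

$$
\sum_im_{ij}\bar g_i\le Q_j\bigl(g(u_j)-L\bigr)\qquad\text{for all }j. \tag{14}
$$

Since $m_i\le\nu_0/N$ and $\bar g_i\ge g(u_{i-1})$, it follows that

$$
M=\sum_im_i(1-\bar g_i)+\sum_{ij}m_{ij}\bar g_i\le\frac{\nu_0}N\sum_{i=1}^N\bigl[1-g(u_{i-1})+g(u_i)-L\bigr]\le\Bigl(1-L+\frac1N\Bigr)\nu_0.
$$

*(i)* Take $u_i=\theta_i$, $g=G/G(1)$ and $L=1/G(1)$. With $V=V_g(\theta_j)$, the relaxed constraints give

$$
\begin{aligned}
\sum_im_{ij}\bar g_i-V\varepsilon_*Q_j
&\le\sum_{i\le j}\Bigl[(\bar g_i-\varepsilon_OV)(s_{ij}-f_{ij})+\Bigl(\frac{\bar g_i}{\varepsilon_A}-V\Bigr)f_{ij}\Bigr]-b_j(1-\theta_j)\varepsilon_UV\\
&\le b_j\Bigl[\sum_{i\le j}\mu_i\max\Bigl\{\bar g_i-\varepsilon_OV,\ \frac{\bar g_i}{\varepsilon_A}-V\Bigr\}-(1-\theta_j)\varepsilon_UV\Bigr]\\
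&\le b_jH_g(\theta_j,V)=0.
\end{aligned}
$$

The last inequality is Jensen's. Now (11) gives (14).

*(ii)* If $f=0$, then (9) with "$\le$" gives $b_j\le Q_j$. Take $u_i=\theta_i$, $g(u)=e^{u-1}$ and $L=1/e$. The left side of (14) is at most $b_j\int_0^{\theta_j}g=b_j(g(\theta_j)-L)$.

*(iii)* Take $u_j=\sum_{i\le j}\mu_i(1+\kappa z_i)$, which is at most $1/\gamma$. Then $m_{ij}\le b_j(u_i-u_{i-1})$. The constraint $b_j+\kappa f_j\le Q_j$ gives both $b_j\le Q_j$ and $b_ju_j=s_j+\kappa f_j\le Q_j$.

Let $\tilde G(u)=e^u$ for $u\le1$ and $\tilde G(u)=e+\log u$ for $u\ge1$. Direct integration gives

$$\int_0^u\tilde G=\max\{1,u\}\,\bigl(\tilde G(u)-1\bigr).$$

So (14) holds with $L=1/\tilde G(1/\gamma)$ and $g=L\tilde G$. ∎

### B.6. Proof of Theorem 2

Part (a) is Lemma 4(i) in the mature case.

For (b), take a nested network with $d_i=v_i=1/N$, so that $\nu=1$. Apply Lemma 3 in each period. Write $\xi_j=\sum_{i\le j}|s_{ij}-b_j\mu_i|$, so that $\sum_j\xi_j\le\xi$.

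Let $\langle\cdot\rangle$ denote the average over types $j$ and periods $1,\dots,T$. Let $\bar\ell$ be the average of $1-M_t$ over these periods. Below, $o(1)$ denotes a term that is $O(1/T+1/N+\xi)$, with constants depending only on $\gamma$.

**Step 1: two sources of loss.** Since $m_i\le1/N$,

$$\sum_im_i\Bigl(1-\frac iN\Bigr)\le1-\sum_jv_j\frac jN.$$

Substituting $m=k+s$ and $v_j=b_j+k_j$ gives

$$
1-M\ge\sum_{ij}k_{ij}\frac{j-i}N+\sum_j\Bigl(b_j\frac jN-\sum_is_{ij}\frac iN\Bigr). \tag{15}
$$

Both sums are nonnegative. Put

$$y_j=Nb_j\in[\gamma,1],\qquad\chi_j=\frac jN-\sum_{i\le j}\mu_i\frac iN\in[0,1].$$

The second sum in (15) shows that $\bar\ell\ge\langle y\chi\rangle-o(1)$. In each period,

$$
\frac1N\sum_j\chi_j=\frac{N+1}{2N}-\sum_i\mu_i\frac{i(N+1-i)}{N^2}\ge\frac{N^2-1}{4N^2}.
$$

Thus $\langle\chi\rangle\ge\frac14-o(1)$. If $\gamma\ge1/100$, we already have $\bar\ell\ge\gamma/4-o(1)\ge\sqrt\gamma/40-o(1)$.

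Now assume $\gamma<1/100$ and put $\delta=\sqrt\gamma/4<1/40$. Let $\varphi=\langle\mathbf 1[y<\delta]\rangle$. Then

$$
\bar\ell\ge\delta\bigl(\tfrac14-\varphi\bigr)-o(1). \tag{16}
$$

**Step 2: distant adoptions are costly.** Call a pair $ij\in E$ *distant* if $j-i\ge\delta N$. Let $F_j\ge0$ be the flow of distant adoptions of type $j$, and let $\bar F$ be the time average of $\sum_jF_j$. By (2), the average stock of distant adopted matches is $\kappa\bar F+o(1)$. The first sum in (15) gives

$$
\bar\ell\ge\delta\kappa\bar F-o(1). \tag{17}
$$

**Step 3: other adoptions are slow.** Let $\pi_j$ be the sum of $\mu_i$ over those $i$ with $0\le j-i<\delta N$. Each $i$ is counted for at most $\delta N+1$ values of $j$, so $\langle\pi\rangle\le\delta+o(1)$.

We have $f_j\le b_j\pi_j+\xi_j+F_j$. The next period's spot mass is $\gamma v_j+(1-\gamma)(b_j-f_j)$. Using a prime for the next period,

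$$
y_j'\ge\gamma+(1-\gamma)(1-\pi_j)y_j-N(F_j+\xi_j).
$$

It follows that

$$
\min\{y_j',\delta\}-\min\{y_j,\delta\}\ge\gamma(1-\delta)\,\mathbf 1[y_j'<\delta]-\delta\pi_j-N(F_j+\xi_j).
$$

Indeed, if $y_j'<\delta$, this follows from the previous display. Otherwise the left side is nonnegative and the right side is nonpositive. On averaging, the left side telescopes, and we obtain

$$\gamma(1-\delta)\varphi\le\delta^2+\bar F+o(1).$$

**Step 4: combining the bounds.** By (17) and $\delta^2=\gamma/16$,

$$
\varphi\le\frac1{1-\delta}\Bigl(\frac1{16}+\frac{\bar\ell}{\delta(1-\gamma)}\Bigr)+o(1)\le0.065+1.04\,\frac{\bar\ell}\delta+o(1).
$$

Then (16) gives $2.04\,\bar\ell\ge0.185\,\delta-o(1)$. Hence $\bar\ell\ge\sqrt\gamma/45-o(1)$.

In both cases, choose $N$ large and $\xi$ small, take $K$ from Lemma 3, and let $T\to\infty$. ∎

### B.7. Proof of Theorem 3

The converse is Lemma 4(ii) and (iii). A full-adoption steady state exists by Brouwer's theorem, as in Appendix B.4.

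For its guarantee, repeat the proof of Lemma 2 with

$$L=\frac1{1+\log(1/\gamma)},\qquad g(\theta)=L\bigl(1+\log(1+\kappa\theta)\bigr).$$

This $g$ is positive and increasing, and $g(1)=1$. Under full adoption, $v_j=b_j(1+\kappa\tau_j)$. Hence

$$
Y_j=\frac{b_j}\gamma\int_0^{\tau_j}g=\frac{b_j(1+\kappa\tau_j)}{\gamma\kappa}\bigl(g(\tau_j)-L\bigr)\ge v_j\bigl(g(\tau_j)-L\bigr),
$$

because $\gamma\kappa=1-\gamma<1$. This is (12), so $M\ge(1-L)\nu$. ∎

## Appendix C: Omitted Details from Section 4

### C.1. Proof of Proposition 3

For any planner, $m$ is supported on $E$ with $m_i\le d_i$ and $m_j\le v_j$. The dynamics imply

$$d_i'\le d_i+(\beta'-\beta)p_iM,\qquad v_j'\le(1-\gamma_*)v_j+\gamma'q_jM.$$

Let a hat denote the sum over $t=0,\dots,T$ with weights $(1+r)^{-t}$. Summing the two inequalities gives

$$\hat m_i\le\hat d_i\le P_i\hat M+C,\qquad\hat m_j\le\hat v_j\le Q_j\hat M+C,$$

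where $C$ does not depend on $T$. Sum these bounds over a minimum-weight vertex cover for $(P,Q)$. By duality that cover has weight $\nu_r$, so

$$\hat M\le\nu_r\hat M+C(|I|+|J|).$$

If $\nu_r<1$, then $\hat M$ is bounded uniformly in $T$. ∎

### C.2. Proof of Theorem 4

Normalize a balanced path of rate $r$ so that $M=1$. Equation (2) becomes $k+f=f/\varepsilon_A$. Equations (4) then become (9) and (10), with $P,Q$ from (5) and $\omega=1+\beta/r$.

Conversely, a configuration of size one for these parameters gives a balanced path, by setting $k=f/\varepsilon_A-f$, $d_i=a_i+k_i$ and $v_j=b_j+k_j$. So balanced paths of rate $r$ are exactly the configurations of size one at $r$.

**Part (a).** Call the given rate $r_0$, and fix $r_1>\max\{r_0,\beta'-\beta\}$. Let $f=f^*(a,b)$ be the last-call flows for $r_0$. We keep this rule fixed while $r$ varies. Consider the box

$$
0\le a_i\le P_i(r_0),\qquad\frac{\gamma'q_j}{1+r_1}\le b_j\le\frac{\gamma'q_j}{r_0},\qquad r_0\le r\le r_1.
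$$

For $(a,b,r)$ in the box, put $m=s-f+f/\varepsilon_A(r)$ and $M=\sum_{ij}m_{ij}$. Define

$$
\begin{aligned}
a_i'&=\max\bigl\{0,\ s_i+(P_i(r)-m_i)/\omega(r)\bigr\},\\
b_j'&=\bigl[\gamma'q_j+(1-\alpha)(b_j-s_j)+(1-\alpha+\alpha')(s_j-f_j)\bigr]/(1+r),\\
r'&=\min\bigl\{r_1,\ \max\{r_0,\ r+M-1\}\bigr\}.
\end{aligned}
$$

This map is continuous. It preserves the box: since $m_i\ge s_i$ and $\omega\ge1$, we have $a_i'\le\max\{s_i,P_i(r)\}\le P_i(r_0)$, and

$$\frac{\gamma'q_j}{1+r_1}\le b_j'\le\frac{\gamma'q_j+b_j}{1+r_0}\le\frac{\gamma'q_j}{r_0}.$$

Take a fixed point, by Brouwer's theorem. If $a_i=0$, then $s_i=m_i=0$ and $a_i'>0$, a contradiction. So $a_i>0$ for all $i$, and (10) holds. The equation for $b$ is (9). The fixed point is thus a configuration at $r$.

If $r=r_0$, Lemma 2 gives $M\ge\Gamma_{r_0}\nu_{r_0}>1$, so $r'>r$. If $r=r_1$, then $M\le\sum_iP_i=(\beta'-\beta)/r_1<1$, so $r'<r$. Neither is possible. Hence $r_0<r<r_1$, which forces $M=1$.

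**Part (b).** Take the nested network from Lemma 4 for the exit rates at $r$. Choose $\eta$ so that $(\Gamma_r+\eta)\nu_0<1$, or $(1-1/e+\eta)\nu_0<1$ for the second claim. Choose $p$ and $q$ so that $P_i=Q_i=\nu_0/N$ on the nested types. Place any remaining probability on one isolated type per side. The upper bound on $\nu_0$ makes this possible, and $\nu_r=\nu_0$.

All three exit rates are nondecreasing in the growth rate. The quantities $P_i$ and $\varepsilon_*Q_j=\gamma'q_j/(1+r)$ are decreasing in it. A balanced path of rate at least $r$ would therefore restrict to a relaxed configuration at $r$ of size one on the nested types. This contradicts Lemma 4(i), or Lemma 4(ii) if $f=0$.

**Part (c).** Since $G\ge1$, we have $H_G(1,1/\varepsilon_*)\ge0$. So $G(1)\ge2$ and $\Gamma_r\ge\frac12$.

Put $\rho=\varepsilon_*/\varepsilon_A=(r+\gamma_*)/(r+\gamma)$ and $\lambda=1/\sqrt{2\varepsilon_U}$. As $\varepsilon_U\le r+\alpha$, it remains to prove $\Gamma_r\ge\rho\lambda/(1+\lambda)$. We may assume $\lambda\ge1$, since otherwise this bound is below $\frac12$.

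Write $W=\varepsilon_AV\ge0$. Since $\varepsilon_O\le\varepsilon_U$, definition (6) gives

$$
\varepsilon_AH_g(\tau,V)\ge\int_0^\tau(g-W)^+-\varepsilon_UW.
$$

Take $g_1(\theta)=1+\lambda\theta$ and $W=\lambda\tau\le\lambda$. The integral is at least

$$\frac{\min\{W,1\}}{2\lambda}\ge\frac W{2\lambda^2}=\varepsilon_UW.$$

Thus $\varepsilon_AV_{g_1}(\tau)\ge\lambda\tau$.

Define $\lambda_0\le\lambda$ by $\lambda_0/(1+\lambda_0)=\rho\lambda/(1+\lambda)$, and let $g_0(\theta)=1+\lambda_0\theta$. Then $g_0\ge\frac{1+\lambda_0}{1+\lambda}g_1$ on $[0,1]$. By monotonicity and homogeneity,

$$
\varepsilon_*V_{g_0}(\tau)\ge\rho\,\frac{1+\lambda_0}{1+\lambda}\,\lambda\tau=\lambda_0\tau.
$$

Lemma 1 gives $G(1)\ge1+\lambda_0$. Hence $\Gamma_r\ge\lambda_0/(1+\lambda_0)=\rho\lambda/(1+\lambda)$. ∎
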